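\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\fA{{\mathfrak A}}
\def\fS{{\mathfrak S}}
\def\rH{{\mathrm H}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\Aut{\mathrm{Aut}}
\def\Bir{\mathrm{Bir}}
\def\Burn{\mathrm{Burn}}
\def\Cr{\mathrm{Cr}}
\def\diag{\mathrm{diag}}

\begin{document}

\title[Linear actions on the plane]{A short proof of the birational\\
classification of linear actions on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
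We give short, self-contained proofs of the two theorems of Cheltsov,
Tschinkel and Zhang on the conjugacy of intransitive and of imprimitive
actions of finite groups in the plane Cremona group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $k$ be an algebraically closed field of characteristic zero. The plane
Cremona group
$$
\Cr_2=\Bir(\bP^2)
$$
contains $\PGL_3$ and the standard involution
$$
\iota\colon [x:y:z]\mapsto [yz:xz:xy].
$$
In the terminology of Blichfeldt \cite{Bli}, a faithful action of a finite
group on $\bP^2$ is
\begin{itemize}
\item \emph{intransitive}, if it has a fixed point,
\item \emph{imprimitive}, if it has no fixed point but has an orbit of
length $3$,
\item \emph{primitive}, otherwise.
\end{itemize}

Dolgachev and Iskovskikh asked which of these actions become conjugate in
$\Cr_2$ \cite[Section 9]{DI}. For intransitive actions of abelian groups the
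answer is due to Reichstein and Youssin \cite{RY}. For the finitely many
primitive actions it comes from work of Cheltsov \cite{Che} and Sakovics
\cite{Sak}, see \cite[Section 4]{CTZ}. Cheltsov, Tschinkel and Zhang settled
all other cases in two theorems. The first is phrased in terms of the Burnside
invariants of Kresch and Tschinkel \cite{KT-B}, whose definition we give in
Section~\ref{sect:gen}.

\begin{theo}[{\cite[Theorem 1.1]{CTZ}}]
\label{thm:intran}
Let $G$ be a nonabelian finite group. Two intransitive actions
$\phi_1,\phi_2\colon G\hookrightarrow\PGL_3$ are conjugate in $\Cr_2$ exactly
when
$$
[\bP^2\curvearrowleft\phi_1(G)]=[\bP^2\curvearrowleft\phi_2(G)]
\quad\text{in } \Burn_2^{\mathrm{inc}}(G).
$$
\end{theo}

The explicit form of this criterion is Theorem~\ref{thm:explicit} below. The
second theorem is:

\begin{theo}[{\cite[Theorem 1.2]{CTZ}}]
\label{thm:imprim}
Let $\phi_1,\phi_2\colon G\hookrightarrow\PGL_3$ be nonisomorphic imprimitive
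actions, with coordinates chosen so that $\phi_1(G)$ permutes the three
coordinate points. They are conjugate in $\Cr_2$ exactly when $\phi_2$ is
isomorphic to $\iota\phi_1\iota$.
\end{theo}

In \cite{CTZ}, Theorem~\ref{thm:intran} is proved by going through the list of
finite subgroups of $\GL_2$ and writing down birational maps for each family
in terms of semi-invariant binary forms. The proof of
Theorem~\ref{thm:imprim} relies on the list of imprimitive subgroups of
$\PGL_3$, the classification of equivariant Sarkisov links, and the rigidity
theorem of \cite{Sak}. The later papers \cite{CTZ-dP} and \cite{KT-S} quote
these results, and we know of no other proof.

In this paper, we prove both theorems without any of these tools.
\begin{itemize}
\item An intransitive action is birational to a line bundle over $\bP^1$.
Two line bundles on which the center of $G$ acts by the same character are
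birational by Hilbert's Theorem 90, and inversion in the fibers inverts this
character. These two operations give all the equivalences, for all groups at
once.
\item If an imprimitive group has at least $9$ diagonal elements, Noether's
inequality forces every equivariant Cremona map to be $\iota$ or the identity,
up to a linear map. For the remaining groups we need no birational geometry:
they have order at most $24$, which leaves no room for a third action.
\end{itemize}

Several ingredients come from earlier work. The no-name lemma, and the device
of cancelling a character by a line bundle before applying it, are standard in
invariant theory. The argument for intransitive groups with trivial center is
that of \cite[Section 6]{CTZ}. The formula for the Burnside class, and its use
as an obstruction, are in \cite[Section 10]{KT-L}, \cite[Section 7]{TYZ} and
\cite[Section 6]{CTZ}; we rederive it directly. Lowering the degree by a
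quadratic map is Noether's method, and short orbits of imprimitive groups were
analyzed in \cite{Sak}. We do not revisit the primitive and the abelian
intransitive actions, or the theorem on normalizers \cite[Theorem 1.3]{CTZ}.

\section{Tools from equivariant geometry}
\label{sect:gen}

All groups that act are finite. An \emph{action} of $G$ on $\bP^2$ is an
injective homomorphism $G\to\PGL_3$, and two actions are \emph{isomorphic} if
they are conjugate under $\PGL_3$. We write $X\sim Y$ for equivariantly
birational varieties, and $\bP(V)$ for the space of lines in $V$. The material
in this section is well known.

\subsection*{The no-name lemma}
See \cite[Section 3]{KT-S} for a discussion of the following form of Hilbert's
Theorem 90.

\begin{lemm}
\label{lemm:noname}
Let $\Gamma$ act faithfully on an irreducible variety $C$, and let $\cE$ be a
$\Gamma$-vector bundle of rank $r$ on $C$. Then the $k(C)$-space of rational
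sections of $\cE$ has a basis of invariant sections. In particular,
$$
\cE\sim C\times\bA^r,\qquad \bP(\cE)\sim C\times\bP^{r-1},
$$
with trivial action on the second factors.
\end{lemm}

\begin{proof}
Let $\ell$ be a $k(C)$-linear form that vanishes on all invariant rational
sections. For any rational section $s$ and any $h\in k(C)$,
$$
0=\ell\Big(\sum_{g\in\Gamma}g(hs)\Big)=\sum_{g\in\Gamma}g(h)\,\ell(gs).
$$
Distinct automorphisms of a field are linearly independent, so $\ell(s)=0$.
Thus $\ell=0$, and the invariant sections span.
\end{proof}

\subsection*{Noether's inequality}
The \emph{net} of $f\in\Cr_2$ is the linear system spanned by three forms of
degree $d=\deg f$, without common factor, that define $f$.

\begin{lemm}
\label{lemm:noether}
Suppose that $d\ge2$. Let $m$ be the largest multiplicity of the net at a
point of $\bP^2$, and $\Sigma\subset\bP^2$ the set of points of multiplicity
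$m$. Then $3m>d$, $|\Sigma|\le8$, and no three points of $\Sigma$ are
collinear.
\end{lemm}

\begin{proof}
Resolve $f$ by blowing up points, at which the net has multiplicities $m_i$.
Multiplicities do not increase under blowups, so $m_i\le m$. On the
resolution, the pullback under $f$ of a line has self-intersection $1$ and
canonical degree $-3$. This gives Noether's equations (see, e.g., \cite{AC})
$$
\sum m_i^2=d^2-1,\qquad \sum m_i=3(d-1).
$$
Hence $d^2-1\le3m(d-1)$, i.e., $d+1\le 3m$. Next,
$|\Sigma|\,m\le3(d-1)<9m$. Finally, by B\'ezout's theorem, a line through three
points of $\Sigma$ would be a fixed component of the net.
\end{proof}

\subsection*{Projective representations}
Let $\phi$ be an action of $G$ on $\bP^2$. Maschke's theorem, applied to the
preimage of $\phi(G)$ in $\SL_3$, shows that there is an invariant line only
if there is a fixed point. So an action without fixed points is an irreducible
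projective representation, and has no orbits of length $2$.

Choose lifts $U(g)\in\GL_3$ of the $\phi(g)$. The relation
$$
U(g)U(h)=c(g,h)U(gh)
$$
defines a cocycle $c$ and a class $[\phi]\in\rH^2(G,k^\times)$, which vanishes
exactly when $\phi$ lifts to a linear representation. Taking determinants
gives $3[\phi]=0$. The \emph{dual} action $\phi^\vee$, defined by the inverse
transposes of the $U(g)$, has class $-[\phi]$. We use two classical facts,
going back to Schur, see \cite{Kar}:
\begin{itemize}
\item[{\bf (S1)}] The $3$-torsion of $\rH^2(G,k^\times)$ injects into
$\rH^2(P,k^\times)$, where $P$ is a Sylow $3$-subgroup. The latter group is $0$
for cyclic $P$, and $\bZ/3$ for $P\simeq C_3^2$.
\item[{\bf (S2)}] The projective representations with a given cocycle are the
modules over a semisimple algebra of dimension $|G|$. Hence there are at most
$|G|/9$ irreducible ones of dimension $3$, up to isomorphism.
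\end{itemize}

\subsection*{Burnside invariants}
Let $G$ act faithfully on a smooth projective surface $X$, and let
$D\subset X$ be an irreducible curve. Let $G_D$ be its stabilizer,
$H_D\subseteq G_D$ the subgroup fixing $D$ pointwise, and $b_D$ the character
of $H_D$ on the normal bundle at the generic point of $D$. The \emph{symbol}
of $D$ is
$$
(H_D,\ G_D/H_D\curvearrowright k(D),\ (b_D)).
$$
It depends only on the local ring of $X$ along $D$, so it is preserved by every
equivariant birational map that does not contract $D$. The curve and its
symbol are \emph{incompressible} if $H_D\ne1$ and either $D$ is not rational or
$G_D/H_D$ is not cyclic.

The group $\Burn_2^{\mathrm{inc}}(G)$ is the free abelian group on
incompressible symbols, taken up to isomorphism and conjugation by $G$. The
class $[X\curvearrowleft G]$ is the sum of the symbols of the incompressible
curves, one from each $G$-orbit, on a \emph{standard model} of $X$, see
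\cite{KT-L} and \cite[Section 2]{CTZ}. All we need about such a model is that
it is a smooth projective surface, equivariantly birational to $X$, on which
the stabilizers of points are abelian.

\section{Finite subgroups of $\PGL_3$}
\label{sect:plane}

We collect the few properties of these groups that replace their
classification.

\subsection*{Intransitive groups}
Let a nonabelian group $G$ act on $\bP^2$ with a fixed point. By Maschke's
theorem,
$$
\bP^2=\bP(\mathbf 1\oplus V)\supset V,
$$
for a faithful two-dimensional representation $V$, which is irreducible since
$G$ is nonabelian. By Schur's lemma, the center $Z$ of $G$ consists of the
elements acting on $V$ as scalars; let $\chi_V\colon Z\hookrightarrow k^\times$
be the resulting character. The quotient $\bar G=G/Z$ is not cyclic, and it
acts on $\bP(V)$ faithfully and without fixed points.

\subsection*{Imprimitive groups}
Let $\phi$ be an imprimitive action of $G$. An orbit of length $3$ does not
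lie on a line, so we may assume that it consists of the coordinate points. We
then call $\phi$ \emph{monomial}. There is an exact sequence
$$
1\to T\to G\to\fS_3,
$$
where $T$ is the subgroup of diagonal elements, and $G/T$ is $C_3$ or $\fS_3$.
Fix $\sigma\in G$ that maps to a $3$-cycle.

Conjugation by $\iota$ inverts the nonzero entries of a monomial matrix, and
so does the passage to the inverse transpose. Therefore,
\begin{equation}
\label{eqn:dual}
\iota\phi\iota=\phi^\vee.
\end{equation}
This action is again monomial, with the same subgroup $T$.

\begin{lemm}
\label{lemm:large}
Suppose that $|T|\ge9$, and let $p$ be a point other than the three coordinate
points. Then the $T$-orbit of $p$ contains at least nine points, or three
collinear points.
\end{lemm}

\begin{proof}
Off the coordinate lines, $T$ acts freely. On the coordinate lines,
$\diag(t_1,t_2,t_3)\in T$ acts through the characters $t_1/t_2$, $t_2/t_3$,
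$t_3/t_1$. These are permuted cyclically by $\sigma$, so they have the same
order $n$. The first two embed $T$ into $C_n^2$, whence $n\ge3$. If $p$ lies on
a coordinate line, its $T$-orbit consists of $n$ points of that line.
\end{proof}

\begin{lemm}
\label{lemm:small}
Suppose that $|T|\le8$. Then $(|T|,|G|)$ is one of
$$
(3,9),\quad (3,18),\quad (4,12),\quad (4,24),\quad (7,21).
$$
\end{lemm}

\begin{proof}
Conjugation by $\sigma$ is an automorphism of $T$ of order dividing $3$. Its
fixed points have the form $\diag(1,\zeta,\zeta^2)$ with $\zeta^3=1$, so there
are $1$ or $3$ of them. Thus $|T|\not\equiv2\pmod 3$, and the automorphism is
nontrivial if $|T|>3$. This rules out $|T|=6$, since $\Aut(C_6)=C_2$. It also
rules out $|T|=7$ with $G/T=\fS_3$, since a $3$-cycle is a commutator in
$\fS_3$ and $\Aut(C_7)$ is abelian. Finally, $|G|\ge9$ by {\bf (S2)}, so
$T\ne1$.
\end{proof}

\section{Imprimitive actions}
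\label{sect:trans}

Throughout this section, $\phi$ is a monomial imprimitive action of $G$, and
$T$, $\sigma$ are as above.

\begin{prop}
\label{prop:large}
Suppose that $|T|\ge9$. If $f\in\Cr_2$ conjugates $\phi(G)$ into $\PGL_3$, then
$f\in\PGL_3$ or $f\iota\in\PGL_3$.
\end{prop}

\begin{proof}
We use induction on $d=\deg f$, for all such $\phi$ at once. Let $d\ge2$. The
net of $f$ is $\phi(G)$-invariant, hence so is the set $\Sigma$ of
Lemma~\ref{lemm:noether}. By that lemma and Lemma~\ref{lemm:large}, $\Sigma$
contains only coordinate points; being invariant, it contains all three.

Consequently, each monomial $x^ay^bz^c$ occurring in the forms defining $f$
satisfies $b+c,\ a+c,\ a+b\ge m$. Composition with $\iota$ turns it into
$x^{b+c}y^{a+c}z^{a+b}$, which is divisible by $(xyz)^m$. So
$$
\deg(f\iota)\le 2d-3m<d.
$$
The map $f\iota$ conjugates $\phi^\vee(G)$ into $\PGL_3$, by \eqref{eqn:dual}.
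By induction, $f\iota$ or $f\iota^2=f$ lies in $\PGL_3$.
\end{proof}

\begin{prop}
\label{prop:small}
Suppose that $|T|\le8$. Then every action $\psi$ of $G$ on $\bP^2$ without
fixed points is isomorphic to $\phi$ or to $\phi^\vee$.
\end{prop}

\begin{proof}
The subgroup $G_0=\langle T,\sigma\rangle$ has index at most $2$ in $G$. As
$\phi$ and $\psi$ have no orbits of length $1$ or $2$, their restrictions to
$G_0$ have no fixed points, and are irreducible.

We first show that $[\psi]=\pm[\phi]$, using Lemma~\ref{lemm:small} and
{\bf (S1)}. If $|T|=4$ or $7$, a Sylow $3$-subgroup has order $3$, and both
classes vanish. If $|T|=3$, then $G_0$ is a Sylow $3$-subgroup of order $9$. It
is abelian, so it has no irreducible linear representation of dimension $3$.
Hence both classes restrict to nonzero elements of $\rH^2(G_0,k^\times)$, a
group of order at most $3$, and they agree up to sign.

Replacing $\phi$ by $\phi^\vee$ if necessary, we may choose lifts $U$ of $\phi$
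and $U'$ of $\psi$ with the same cocycle, which we take to be trivial when
$|G|=21$. By {\bf (S2)}, this cocycle has one irreducible representation of
dimension $3$ if $|G|=9$ or $12$, namely $U$, and at most two in the other
cases. We name the second one:
\begin{itemize}
\item If $|G|=18$ or $24$, it is $U\otimes\varepsilon$, where $\varepsilon$ is
the nontrivial character of $G/G_0$. Indeed, an isomorphism
$U\to U\otimes\varepsilon$ would commute with $G_0$, hence be a scalar, which
is absurd.
\item If $|G|=21$, it is $U^\vee$, because a group of odd order has no
nontrivial self-dual irreducible representation.
\end{itemize}
So $U'$ is isomorphic to $U$, $U\otimes\varepsilon$ or $U^\vee$. The first two
induce $\phi$ and the last induces $\phi^\vee$.
\end{proof}

The two propositions yield Theorem~\ref{thm:imprim}, in a form that also
recovers the supplement to it in \cite[Section 5]{CTZ}:

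\begin{theo}
An imprimitive action of $G$ is conjugate to $\phi$ in $\Cr_2$ if and only if it
is isomorphic to $\phi$ or to $\iota\phi\iota=\phi^\vee$. The actions $\phi$
and $\phi^\vee$ are nonisomorphic unless $G\simeq\fA_4$ or $\fS_4$.
\end{theo}

\begin{proof}
In the first assertion, sufficiency is clear, and necessity is
Proposition~\ref{prop:large} or Proposition~\ref{prop:small}, according to the
order of $T$.

An isomorphism between $\phi$ and $\phi^\vee$ is given by a nondegenerate
bilinear form on $k^3$ that is invariant up to scalars. Its symmetric part is
nonzero, as $3$ is odd, and nondegenerate, as $\phi$ is irreducible. So $G$
preserves a smooth conic and embeds in its automorphism group $\PGL_2$. Cyclic
and dihedral groups have an orbit of length at most $2$ on the conic, and
$\fA_5$ has no subgroup of index $3$. This leaves $\fA_4$ and $\fS_4$.
\end{proof}

\section{Intransitive actions}
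\label{sect:intran}

Now $G$ is nonabelian, with center $Z$ and $\bar G=G/Z$. The following contains
Theorem~\ref{thm:intran}, together with its explicit version
\cite[Theorem 6.1]{CTZ}.

\begin{theo}
\label{thm:explicit}
Let $V$ and $W$ be faithful two-dimensional representations of $G$. The
following are equivalent:
\begin{enumerate}
\item $\bP(\mathbf 1\oplus V)\sim\bP(\mathbf 1\oplus W)$;
\item the two actions have the same class in $\Burn_2^{\mathrm{inc}}(G)$;
\item either $Z=1$, or $\bP(V)\simeq\bP(W)$ equivariantly and
$\chi_W=\chi_V^{\pm1}$.
\end{enumerate}
\end{theo}

Let $S$ be the blowup of $\bP(\mathbf 1\oplus V)$ at the fixed point. It is a
$\bP^1$-bundle over $\bP(V)$, with two invariant sections: the exceptional
curve $E_0$, and the line at infinity $E_\infty$. The complement
$S\setminus E_\infty$ is the tautological line bundle $\cL_V$ on $\bP(V)$, with
zero section $E_0$, and $Z$ acts on its fibers by $\chi_V$. In particular,
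$$
\bP(\mathbf 1\oplus V)\sim\cL_V.
$$
We need one lemma to construct maps and one to obstruct them.

\begin{lemm}
\label{lemm:bundles}
Let $G$ act on an irreducible curve $C$ with kernel $Z$. Let $\cL$ and $\cM$ be
$G$-line bundles on $C$, with $Z$ acting on their fibers by characters $\chi$
and $\chi'$. If $\chi'=\chi^{\pm1}$, then $\cL\sim\cM$.
\end{lemm}

\begin{proof}
Send a nonzero vector $v$ in a fiber of $\cL$ to the linear form on that fiber
with value $1$ at $v$. This is an equivariant birational map
$\cL\dashrightarrow\cL^{-1}$, so we may assume that $\chi'=\chi$. Then $Z$ acts
trivially on $\cL^{-1}\otimes\cM$, which is therefore a $\bar G$-line bundle.
By Lemma~\ref{lemm:noname}, it has a nonzero invariant rational section. Such a
section is an equivariant isomorphism $\cL\to\cM$ over a dense open subset
of $C$.
\end{proof}

\begin{lemm}
\label{lemm:curves}
Let $X\sim S$ be a smooth projective $G$-surface without $G$-fixed points. If
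$Z=1$, then $X$ has no incompressible curves. If $Z\ne1$, it has exactly two.
They are $G$-invariant, with symbols
\begin{equation}
\label{eqn:symbols}
(Z,\ \bar G\curvearrowright k(\bP(V)),\ (\chi_V)),\qquad
(Z,\ \bar G\curvearrowright k(\bP(V)),\ (\chi_V^{-1})).
\end{equation}
\end{lemm}

\begin{proof}
The curves $E_0$ and $E_\infty$ have the symbols \eqref{eqn:symbols}, which are
incompressible if $Z\ne1$. The map $S\dashrightarrow X$ contracts neither
curve, since the image would be a $G$-fixed point. So both appear on $X$.

Conversely, let $D\subset X$ be incompressible. Resolve $S\dashrightarrow X$ by
successive blowups of $G$-orbits. The strict transform of $D$ comes either from
an exceptional curve of one of the blowups, or from a curve on $S$. We denote
this curve again by $D$, and recall that a finite subgroup of $\PGL_2$ with a
fixed point on $\bP^1$ is cyclic.

Suppose that $D=\bP(T_q)$, where $T_q$ is the tangent plane at a blown-up point
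$q$. Then $G_D$ fixes $q$, and hence a point of $\bP(V)$. Thus $G_D$ is
diagonalizable on $V$, so it is abelian, and it has an eigenvector in $T_q$.
It follows that $G_D/H_D$ is cyclic, a contradiction.

If $D$ is a fiber of $S\to\bP(V)$, then $G_D$ fixes the point $D\cap E_0$, and
we reach the same contradiction.

Therefore, $D\subset S$ dominates $\bP(V)$. Then $H_D$ acts trivially on
$\bP(V)$, so $1\ne H_D\subseteq Z$. The fixed locus in $S$ of a nontrivial
scalar is $E_0\cup E_\infty$, so $D$ is one of these two curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
$(1)\Rightarrow(2)$. A standard model for one action is also a standard model
for the other.

$(2)\Rightarrow(3)$. Assume that $Z\ne1$. A standard model has no $G$-fixed
points, since $G$ is nonabelian. By Lemma~\ref{lemm:curves}, the class of
$\bP(\mathbf 1\oplus V)$ is the sum of the symbols \eqref{eqn:symbols}, and
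likewise for $W$. Conjugation by $G$ changes neither a character of $Z$ nor the
isomorphism class of the $\bar G$-curve $\bP(V)$. Since
$\Burn_2^{\mathrm{inc}}(G)$ is free on the symbols, equality of the two sums
gives $\bP(V)\simeq\bP(W)$ and $\chi_W=\chi_V^{\pm1}$.

$(3)\Rightarrow(1)$. If $Z\ne1$, identify $\bP(V)$ with $\bP(W)$ and apply
Lemma~\ref{lemm:bundles} to $\cL_V$ and $\cL_W$. If $Z=1$, then $G$ acts
faithfully on $\bP(V)$. Lemma~\ref{lemm:noname}, applied to the bundles $\cL_V$
and $\bP(V)\times W$ over $\bP(V)$, gives
$$
\cL_V\sim\bP(V)\times\bP^1\sim\bP(V)\times\bP(W).
$$
By symmetry, $\cL_W\sim\bP(V)\times\bP(W)$ as well.
\end{proof}

\begin{rema}
If $\bP(V)\simeq\bP(W)$, then $W$ is a twist of $V$ by a character. In these
terms, the maps of Lemma~\ref{lemm:bundles} are $v\mapsto h(v)\,v$, where $h$
is a semi-invariant rational function on $V$, homogeneous of degree $0$ or
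$-2$. In \cite[Section 6]{CTZ}, such functions are exhibited separately for
each family of groups.
\end{rema}

\end{document}
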